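\documentclass[a4paper,12pt]{article}

\usepackage{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumitem}
\usepackage[linktoc=page]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}

\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\fac}{fac}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\wt}{wt}

\newcommand{\st}{\mathrm{s}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\filt}{\mathrm{filt}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\bbZ}{\mathbb{Z}}
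\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\hatr}{\widehat{\mathbf{r}}}
\newcommand{\hatC}{\widehat{C}}

\title{Nilpotent quiver varieties with multiplicities and their crystals via the framing vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setcounter{tocdepth}{1}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Hoskins--Jackson--Vernet which construct nilpotent quiver varieties with multiplicities and identify their irreducible components with highest-weight crystals of symmetrisable Kac--Moody algebras. Paths to the framing vertex provide slices covering the whole stable locus, so the quotient is in fact a quasi-projective scheme. Treating the framing vertex as a node of the Dynkin diagram reduces the identification of the crystal to one rank computation.
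\end{abstract}

\tableofcontents

\section{Introduction}

For a symmetric Kac--Moody algebra, Kashiwara and Saito realised the crystal $B(\infty)$ on the irreducible components of Lusztig's nilpotent varieties \cite{KS97}. Saito then realised the crystals $B(\lambda)$ of irreducible highest-weight modules \cite{Sai02} on the components of Nakajima's nilpotent quiver varieties \cite{Nak94,Nak98}. Quivers with multiplicities carry both results over to the symmetrisable case. This is due to Geiss--Leclerc--Schr\"oer for $B(\infty)$ \cite{GLS18} and to Hoskins--Jackson--Vernet for $B(\lambda)$ \cite{HJV26}. In the latter work, the quiver varieties themselves have to be constructed first, as the group involved is not reductive.

In this paper, we prove both main theorems of \cite{HJV26} by more direct arguments, and strengthen the one on quotients.

\paragraph*{Main results}

Let $(Q,\bfm)$ be a quiver with multiplicities and without loops, and let $C$ be its symmetrisable Cartan matrix. Fix a framing vector $\bff=(\lambda_i)_{i\in Q_0}$, corresponding to the dominant weight $\lambda=\sum_i\lambda_i\varpi_i$. The framed quiver $Q_\bff$ has one more vertex, called $\infty$. For a rank vector $\bfr$, the group $\GL_{\bfm,\bfr}$ acts on the space $R_{\hatr}$ of representations of the double of $Q_\bff$ and on the nilpotent variety $\Lambda_{\hatr}\subset R_{\hatr}$. A superscript $\st$ indicates the stable locus. All definitions are those of \cite{HJV26} and are recalled below.

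\begin{theoremAlph}\label{Thm/A}
Let $G=\GL_{\bfm,\bfr}$.
\begin{enumerate}[label=\emph{\roman*)}]
\item For every $G$-invariant locally closed subscheme $X\subset R_{\hatr}^\st$, the stack $[X/G]$ is a quasi-projective scheme. The map $X\to[X/G]$ is a geometric quotient and a Zariski-locally trivial principal $G$-bundle. This applies in particular to $\Lambda_{\hatr}^\st$ and to each of its irreducible components $Z^\st$.
\item The subset $Z_\filt^\st\subset Z^\st$ of Definition~\ref{Def/type} is dense, open and $G$-invariant, so \emph{i)} applies to it as well.
\end{enumerate}
\end{theoremAlph}

This contains \cite[Thm.~A]{HJV26}, where $[\Lambda_{\hatr}^\st/G]$ is shown to be an algebraic space and a scheme quotient is obtained for $Z_\filt^\st$. That quotient is built recursively, through parabolic subgroups and jet flag varieties. We observe instead that, in a stable representation, suitable paths to $\infty$ give a system of coordinates at every vertex. This trivialises the action locally, in one step.

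Let $B_\bff^\st=\bigsqcup_\bfr\mathrm{Irr}(\Lambda_{\hatr}^\st)$, with the crystal structure given by Hecke modifications (Definition~\ref{Def/stableCrystal}). Let $B(C;\lambda)$ be the crystal of the irreducible module of highest weight $\lambda$.

\begin{theoremAlph}[{\cite[Thm.~B]{HJV26}}]\label{Thm/B}
The crystals $B_\bff^\st$ and $B(C;\lambda)$ are isomorphic.
\end{theoremAlph}

The proof in \cite{HJV26} compares the framed and unframed nilpotent varieties, builds a morphism of crystals from the comparison, determines the strings of $B_\bff^\st$ in both directions, and applies a corrected form of Saito's characterisation of $B(C;\lambda)$. We use neither the unframed variety nor a characterisation of $B(C;\lambda)$. The quiver $Q_\bff$ has its own Cartan matrix $\hatC$, and $B_\bff^\st$ is by definition a subset of the geometric model of $B(\hatC;\infty)$. The isomorphism of Theorem~\ref{Thm/B} turns out to be the restriction of Kashiwara's projection
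\[
\pi\colon B(\hatC;\infty)\longrightarrow B(\hatC;\varpi_\infty)\sqcup\{0\}
\]
onto the fundamental crystal of the framing vertex. Indeed, the conditions ``$Y$ is stable'' and ``$\pi(Y)\neq0$'' obey the same rule: for $i\in Q_0$, each holds for $f_iY$ exactly when it holds for $Y$ and $\varphi_i(Y)>0$.

\paragraph*{Relation to other works}

No result of \cite{HJV26} is assumed. Theorem~\ref{Thm/B} rests on Kashiwara's basic theorems on crystal bases \cite{Kas91} and on the realisation of $B(\infty)$ in \cite{GLS18}, which is already needed to define the crystal $B_\bff^\st$. As in \cite{HJV26}, we take these as published; they are stated in Section~\ref{Sect/crystals}.

Several ideas below come from earlier work. For quivers without multiplicities and for finite-dimensional algebras, framed moduli spaces have been described through paths to the framing by Reineke, Engel--Reineke and Fedotov \cite{Rei08,ER09,Fed10,Fed12}. Our charts adapt theirs, especially those of \cite{Fed12}, to truncated polynomial rings. Encoding a framing by one extra vertex is due to Crawley-Boevey \cite{CB01}. It is also well known that highest-weight modules occur as graded pieces for a Kac--Moody algebra with one more node; see for instance \cite{BKM93}, and \cite{DHSM23} for an application to quiver varieties. Finally, the rank computation in Proposition~\ref{Prop/rule} goes back to Nakajima and Saito, and is the one-step case of the one in \cite[\S3.1, \S5]{HJV26}. What we add is that this case suffices, once $\pi$ is used.

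\paragraph*{Notation and conventions.}

The field $k$ is algebraically closed, of any characteristic, and $k_m:=k[z]/(z^m)$. This ring is local and self-injective. Hence, among finitely generated $k_m$-modules, surjections onto free modules split, injections of free modules split, and summands of free modules are free.

\section{Prerequisites on quiver moduli}

This section fixes the definitions, following \cite{GLS17,GLS18,HJV26}.

\subsection{Framed quivers with multiplicities}

Let $Q$ be a finite quiver without loops and let $\bfm=(m_i)_{i\in Q_0}$ be positive integers. To form $Q_\bff$, add a vertex $\infty$ with $m_\infty=1$, and $\lambda_i$ arrows $\infty\to i$ for each $i\in Q_0$. Put $I:=Q_0\sqcup\{\infty\}$ and $m_{ij}:=\gcd(m_i,m_j)$. The matrix $\hatC=(c_{ij})_{i,j\in I}$ with entries
\[
c_{ii}=2,\qquad c_{ij}=-\frac{m_j}{m_{ij}}\,\#\{\text{arrows of $Q_\bff$ joining $i$ and $j$}\}\quad(i\neq j)
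\]
is a generalised Cartan matrix with symmetriser $\mathrm{diag}(m_i)$. Its $Q_0\times Q_0$ block is $C$, and
\begin{equation}\label{Eq/framingColumn}
c_{i\infty}=-\lambda_i\qquad(i\in Q_0).
\end{equation}

A \emph{representation} $M$ will always be a representation of the double $\overline{Q_\bff}$. It consists of finitely generated $k_{m_i}$-modules $M_i$ for $i\in I$, and $k_{m_{ij}}$-linear maps $M_a\colon M_i\to M_j$ for the arrows $a\colon i\to j$ of $\overline{Q_\bff}$. Here $k_{m_{ij}}$ acts on $M_i$ through $z\mapsto z^{m_i/m_{ij}}$. For a rank vector $\bfd\in\bbZ_{\geq0}^I$, let $R_\bfd$ be the affine space of representations with $M_i=k_{m_i}^{d_i}$. Its isomorphism classes are the orbits of the connected group $G_\bfd:=\prod_{i\in I}\GL_{d_i}(k_{m_i})$. We write $\bfe_i$ for the unit rank vectors. For $\bfr\in\bbZ_{\geq0}^{Q_0}$, we set $\hatr:=\bfr+\bfe_\infty$ and $\GL_{\bfm,\bfr}:=\prod_{i\in Q_0}\GL_{r_i}(k_{m_i})\subset G_{\hatr}$.

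\begin{definition}
A representation $M\in R_{\hatr}$ is \emph{stable} if its only subrepresentation $U$ with $U_\infty=0$ is zero. The modules $U_i$ are not required to be free.
\end{definition}

By \cite[\S5]{GLS17}, the arrows leaving and entering a vertex $i$ are functorially equivalent to a pair of $k_{m_i}$-linear maps
\[
M_i\xrightarrow{\ M_{i,\out}\ }V_i(M)\xrightarrow{\ M_{i,\inn}\ }M_i,
\qquad V_i(M):=\bigoplus_{a\colon i\to j}k_{m_i}\otimes_{k_{m_{ij}}}M_j .
\]
We include in $M_{i,\inn}$ a sign $-1$ for each arrow not in $Q_\bff$. The zero fibre $\mu_\bfd^{-1}(0)\subset R_\bfd$ of the moment map is then given by the relations $M_{i,\inn}M_{i,\out}=0$ for $i\in I$. For $M\in R_\bfd$, the module $V_i(M)$ is free of rank $-\sum_{j\neq i}c_{ij}d_j$.

As there are no loops, $\sub_i(M):=\Ker M_{i,\out}$ is the largest subrepresentation of $M$ supported at $i$, and $\fac_i(M):=\Coker M_{i,\inn}$ is the largest quotient supported at $i$. Put $K_i(M):=\Ker(M\to\fac_i(M))$ and $C_i(M):=M/\sub_i(M)$.

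\subsection{Crystal components and Hecke modifications}

Let $E_i$ be the representation equal to $k_{m_i}$ at $i$ and to zero elsewhere. A representation is \emph{E-filtered} if it is an iterated extension of the $E_i$. An E-filtered representation $M$ is \emph{crystal} if, for all $i\in I$, the modules $\sub_i(M)$ and $\fac_i(M)$ are free and each of $K_i(M)$, $C_i(M)$ is either isomorphic to $M$ or crystal.

\begin{definition}
Let $\nil_\bfd\subset\mu_\bfd^{-1}(0)$ be the constructible set of E-filtered points. A \emph{closed crystal component} of rank $\bfd$ is the closure in $R_\bfd$ of an irreducible component of $\nil_\bfd$ whose general point is crystal. The reduced union of these is $\Lambda_\bfd$. We write $B$ for the set of closed crystal components of all ranks $\bfd\in\bbZ_{\geq0}^I$.
\end{definition}

In particular, a closed crystal component is an irreducible component of $\overline{\nil_\bfd}$, and is $G_\bfd$-invariant.

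Let $N\in\mu_\bfd^{-1}(0)$, $i\in I$ and $v\in(\Ker N_{i,\inn})^l$. Define $M=N[v]$ by modifying $N$ at the vertex $i$ as follows:
\[
M_i=N_i\oplus k_{m_i}^l,\qquad M_{i,\out}=(N_{i,\out},v),\qquad M_{i,\inn}=(N_{i,\inn},0).
\]
Then $N\subset M$ and $M/N\simeq E_i^l$. The relation at $i$ holds by the choice of $v$, and those at $j\neq i$ hold because $M_j=N_j$. Conversely, let $M$ satisfy the relations and contain $N$ with quotient $E_i^l$. Splitting $M_i\to k_{m_i}^l$ shows that $M\simeq N[v]$ for some $v$.

For $Y\subset\mu_\bfd^{-1}(0)$, let $H_i^l(Y)\subset R_{\bfd+l\bfe_i}$ be the set of points isomorphic to some $N[v]$ with $N\in Y$.

\begin{lemma}\label{Lem/Hecke}
Let $Y\subset\mu_\bfd^{-1}(0)$ be irreducible and locally closed, with $\fac_i(N)$ free of rank $c$ for all $N\in Y$. Then $\Ker N_{i,\inn}$ is free of rank $d_i+c-\sum_{j\in I}c_{ij}d_j$ for all $N\in Y$, and $H_i^l(Y)$ is irreducible.
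\end{lemma}

\begin{proof}
The image of $N_{i,\inn}$ is free of rank $d_i-c$, so its kernel is free of rank $-\sum_{j\neq i}c_{ij}d_j-(d_i-c)$. The pairs $(N,v)$ therefore form a vector bundle over $Y$. The set $H_i^l(Y)$ is the image of the product of this bundle with $G_{\bfd+l\bfe_i}$.
\end{proof}

\section{Construction of nilpotent quiver varieties}

In this section we prove Theorem~\ref{Thm/A}. Fix $\bfr$ and write $R=R_{\hatr}$ and $G=\GL_{\bfm,\bfr}$.

\subsection{Slices from paths to the framing vertex}

By a \emph{path} from $i\in Q_0$ we mean a composable sequence of arrows of $\overline{Q_\bff}$ and of multiplications by $z$, which starts at $i$ and ends at $\infty$. For $M\in R$, a path $p$ evaluates to a linear form $p_M\colon M_i\to M_\infty=k$, and hence to a $k_{m_i}$-linear map
\[
\widetilde p_M\colon M_i\to k_{m_i},\qquad x\mapsto\sum_{l=0}^{m_i-1}p_M(z^lx)\,z^{m_i-1-l}.
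\]
Let $\sigma$ be a choice, for every $i\in Q_0$, of an $r_i$-tuple of paths from $i$. The corresponding maps $\widetilde p_M$ are the rows of an $r_i\times r_i$ matrix over $k_{m_i}$. Let $\gamma_\sigma(M)$ be the tuple of these matrices. It depends polynomially on $M$ and, since $G$ acts trivially on $M_\infty$,
\begin{equation}\label{Eq/equivariance}
\gamma_\sigma(g\cdot M)=\gamma_\sigma(M)\,g^{-1}\qquad(g\in G).
\end{equation}
Thus $R_\sigma:=\{M\in R\mid\gamma_\sigma(M)\in G\}$ is a $G$-invariant open subset.

\begin{lemma}\label{Lem/charts}
We have $R^\st=\bigcup_\sigma R_\sigma$. In particular, $R^\st$ is open.
\end{lemma}

\begin{proof}
A subrepresentation $U\subset M$ with $U_\infty=0$ is killed by all paths, hence by $\gamma_\sigma(M)$. So every point of $R_\sigma$ is stable.

Conversely, let $M$ be stable. The common kernels $U_i\subset M_i$ of the forms $p_M$, together with $U_\infty=0$, form a subrepresentation, so they vanish. We may therefore choose $r_i$ paths from $i$ whose forms have no common kernel on the socle $z^{m_i-1}M_i$, which has dimension $r_i$. On the socle we have $\widetilde p_M=z^{m_i-1}p_M$. The resulting endomorphism of $M_i=k_{m_i}^{r_i}$ is thus injective on the socle, hence injective, hence invertible.
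\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm/A}\,i)]
Let $S_\sigma:=\gamma_\sigma^{-1}(1)$, a closed subscheme of $R$. By \eqref{Eq/equivariance}, the action map
\[
G\times(X\cap S_\sigma)\longrightarrow X\cap R_\sigma
\]
is an isomorphism, with inverse $M\mapsto(\gamma_\sigma(M)^{-1},\gamma_\sigma(M)\cdot M)$. By Lemma~\ref{Lem/charts}, finitely many of the schemes $X\cap S_\sigma$ form an open cover of $[X/G]$. Hence $[X/G]$ is a scheme of finite type, and $X\to[X/G]$ is a Zariski-locally trivial principal bundle. Such a map is a geometric and categorical quotient.

For quasi-projectivity we may take $X=R^\st$, since $[X/G]\to[R^\st/G]$ is an immersion. For a tuple of matrices $g$, put $\chi(g):=\prod_i(\det g_i\bmod z)$. By \eqref{Eq/equivariance}, the functions $\chi\circ\gamma_\sigma$ all transform by the same character of $G$, so they descend to sections of one line bundle on $[R^\st/G]$. Their non-vanishing loci are the affine schemes $S_\sigma$, which cover $[R^\st/G]$. This line bundle is therefore ample.
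\end{proof}

\subsection{The filtered locus}

This subsection serves only to recover the particular open sets which appear in \cite[Thm.~A]{HJV26}. It is not used elsewhere.

\begin{definition}\label{Def/type}
A \emph{type} is a sequence $F=(l_1\bfe_{i_1},\ldots,l_n\bfe_{i_n})$ with all $l_t>0$. Only the zero representation has the empty type. For $n>0$, a representation $M$ has type $F$ if $\fac_{i_1}(M)$ is free of rank $l_1$ and $K_{i_1}(M)$ has type $F':=(l_2\bfe_{i_2},\ldots,l_n\bfe_{i_n})$. Let $\nil_F\subset\nil_\bfd$ be the set of points of type $F$, where $\bfd=\sum_tl_t\bfe_{i_t}$. For $Z\in B$, let $Z_\filt$ be the union of those $\nil_F$ which are dense subsets of $Z$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{Thm/A}\,ii)]
The sets $\nil_F$ are invariant. They are also locally closed. Indeed, put $M^0:=M$ and $M^t:=K_{i_t}(M^{t-1})$. By induction on $t$, each $M^t_j$ is the column space of a matrix over $k$ depending polynomially on $M$. Having type $F$ means that all $M^t_j$ are free of prescribed ranks. These are rank conditions on matrices, since a $k_m$-module $U$ is free of rank $d$ if and only if $\dim U=md$ and $\dim z^{m-1}U=d$. Hence $Z_\filt$ is open in $Z$, and it remains to show that it is non-empty.

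We have $\nil_F=H_{i_1}^{l_1}(Y)$, where $Y$ is the open subset of $\nil_{F'}$ on which $\fac_{i_1}=0$. By Lemma~\ref{Lem/Hecke} and induction, $\nil_F$ is irreducible or empty. A non-zero crystal representation $M$ has some $\fac_i(M)$ non-zero and free, with $K_i(M)$ crystal, so every crystal representation has a type. As there are finitely many types of each rank, $Z\subset\overline{\nil_F}$ for some $F$. Equality holds because $Z$ is an irreducible component of $\overline{\nil_\bfd}$.
\end{proof}

\section{Prerequisites on crystals}\label{Sect/crystals}

Here we state the results we quote from \cite{Kas91} and \cite{GLS18}, and put each into the form in which it will be used.

\subsection{Kashiwara crystals}

Let $A=(a_{ij})$ be a symmetrisable generalised Cartan matrix, with simple roots $\alpha_i$, simple coroots $h_i$ and fundamental weights $\varpi_i$, so that $\langle h_i,\alpha_j\rangle=a_{ij}$. The crystals we consider are sets with a weight function $\wt$, integer-valued functions $\varepsilon_i$ and $\varphi_i=\varepsilon_i+\langle h_i,\wt\rangle$, and operators $e_i,f_i$ which may take the value $0$. For elements $b,b'$, we have $f_ib=b'$ if and only if $e_ib'=b$, and then $\wt(b')=\wt(b)-\alpha_i$ and $\varepsilon_i(b')=\varepsilon_i(b)+1$. A bijection which preserves $\wt$ and the $\varepsilon_i$ and commutes with the $f_i$ is therefore an isomorphism. We set $f_i0=0$, and $f_w:=f_{i_1}\cdots f_{i_n}$ for a word $w=(i_1,\ldots,i_n)$.

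Let $B(A;\infty)$ be the crystal of the negative half of the quantised enveloping algebra $U_q(A)$, with highest element $b_+$ of weight $0$. For a dominant weight $\nu$, let $B(A;\nu)$ be the crystal of the irreducible module $L(\nu)$, with highest element $b_\nu$.

\begin{theorem}[{\cite[Thms.~2--5]{Kas91}; see also \cite{Kas95}}]
The following hold.
\begin{enumerate}[label=\emph{(K\arabic*)},ref=(K\arabic*)]
\item\label{K1} Every element of $B(A;\infty)$ is of the form $f_wb_+$, and the $f_i$ never vanish on $B(A;\infty)$. Every element $b$ of $B(A;\nu)$ is of the form $f_wb_\nu$, and $f_ib\neq0$ if and only if $\varphi_i(b)>0$.
\item\label{K2} There is a map $\pi\colon B(A;\infty)\to B(A;\nu)\sqcup\{0\}$ which sends $b_+$ to $b_\nu$ and commutes with all $f_i$. On $\{b\mid\pi(b)\neq0\}$, it is injective, preserves the $\varepsilon_i$ and adds $\nu$ to weights.
\item\label{K3} The crystal of any crystal basis of an integrable $U_q(A)$-module in category $\mathcal O$ is a disjoint union of crystals $B(A;\nu')$ with $\nu'$ dominant.
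\end{enumerate}
\end{theorem}

We apply this with $A=\hatC$ and $\nu=\varpi_\infty$. Let $u:=f_\infty b_{\varpi_\infty}$, which is non-zero by \ref{K1}. The next lemma is a standard case of restriction to a Levi subalgebra.

\begin{lemma}\label{Lem/Levi}
The non-zero elements $f_wu$, for $w$ a word in $Q_0$, form a crystal isomorphic to $B(C;\lambda)$. Here we keep $e_i,f_i,\varepsilon_i$ for $i\in Q_0$, and relabel weights by
\begin{equation}\label{Eq/relabel}
\varpi_\infty-\alpha_\infty-\sum_{i\in Q_0}r_i\alpha_i\ \longmapsto\ \lambda-\sum_{i\in Q_0}r_i\alpha_i .
\end{equation}
\end{lemma}

\begin{proof}
Let $L'\subset L(\varpi_\infty)$ be the sum of the weight spaces for the weights on the left of \eqref{Eq/relabel}. It is preserved by the Chevalley generators indexed by $Q_0$. By \eqref{Eq/framingColumn}, the relabelling does not change the pairings with $h_i$ for $i\in Q_0$. So it makes $L'$ an integrable $U_q(C)$-module in category $\mathcal O$. The operators $e_i,f_i$ depend only on the generators indexed by $i$, so the crystal basis of $L(\varpi_\infty)$ restricts to one of $L'$. The element $u$ has weight $\lambda$, the highest weight occurring in $L'$. By \ref{K3} and \ref{K1}, it generates a copy of $B(C;\lambda)$.
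\end{proof}

\subsection{Geometric crystal operators}

Let $Z\in B$ have rank $\bfd$ and let $i\in I$. Put $\wt(Z):=-\sum_{j\in I}d_j\alpha_j$, and let $\varepsilon_i(Z)$ be the rank of the free module $\fac_i(M)$ for general $M\in Z$. Thus
\begin{equation}\label{Eq/phi}
\varphi_i(Z)=\varepsilon_i(Z)-\sum_{j\in I}c_{ij}d_j .
\end{equation}
Let $Z^{(i)}\subset Z$ be the locus where $\fac_i$ is free of rank $\varepsilon_i(Z)$. It is dense and given by rank conditions, hence open. If $\varepsilon_i(Z)=0$, put $e_iZ:=0$. Otherwise, let $e_iZ\subset R_{\bfd-\bfe_i}$ be the closure of the set of points which embed into some $M\in Z^{(i)}$ with quotient $E_i$.

\begin{theorem}[{\cite[Prop.~4.4, Thm.~5.4]{GLS18}}]\label{Thm/GLS}
These data, with $f_i$ the partial inverse of $e_i$, define a crystal structure on $B$, and $B\simeq B(\hatC;\infty)$.
\end{theorem}

This is the theorem of Geiss--Leclerc--Schr\"oer for the quiver $Q_\bff$, written in the highest-weight conventions of \cite[\S4.2]{HJV26}. From now on we identify $B$ with $B(\hatC;\infty)$; the element $b_+$ is the component of rank zero.

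\begin{lemma}\label{Lem/lowering}
For $Y\in B$ and $i\in I$, the component $f_iY$ is the closure of $H:=H_i^1(Y^{(i)})$.
\end{lemma}

\begin{proof}
Each $M\in(f_iY)^{(i)}$ has a subrepresentation $N$ with quotient $E_i$. Up to isomorphism, $N$ lies in $e_if_iY=Y$, and $\fac_i(N)=\Ker(\fac_i(M)\to E_i)$ is free of rank $\varepsilon_i(Y)$. Hence $f_iY\subset\overline H$. The set $\overline H$ is irreducible by Lemma~\ref{Lem/Hecke}. It lies in the closure of the E-filtered locus, because $N[v]$ is E-filtered for general $N\in Y$ and all $v$. As $f_iY$ is an irreducible component of that closure, $f_iY=\overline H$.
\end{proof}

\begin{remark}
We used only that $N[v]$ is E-filtered when $N$ is. The converse, asserted in \cite[\S2.4]{HJV26} when $\fac_i$ is free, can fail at non-crystal points. Take $Q=(3\to1\to2)$ with all multiplicities $3$, and let $M_3$, $M_1$, $M_2$ have bases $\{a\}$, $\{x,x'\}$, $\{y\}$. Let the arrows act by $a\mapsto x$, $x\mapsto z^2y$, $x'\mapsto zy$, $y\mapsto z^2x$, the arrow $1\to3$ being zero. The ordered basis $x-zx',y,x',a$ gives an E-filtration, and $\fac_1(M)$ is free. However, $K_1(M)=\langle a,x,y\rangle$ contains no $E_i$.
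\end{remark}

\begin{definition}\label{Def/stableCrystal}
A component $Z\in B$ of rank $\hatr$ is \emph{stable} if it contains a stable point. By Lemma~\ref{Lem/charts}, $Z\mapsto Z^\st$ identifies the set of stable components with $B_\bff^\st$. The crystal structure on $B_\bff^\st$ gives $Z$ the weight $\lambda-\sum_{i\in Q_0}r_i\alpha_i$. For $i\in Q_0$, the maps $\varepsilon_i,e_i,f_i$ are those of $B$, except that a value of $e_i$ or $f_i$ which is not stable is replaced by $0$.
\end{definition}

\section{Geometric construction of crystals}

We now prove Theorem~\ref{Thm/B}. Throughout, $f_i$ and $\varphi_i$ applied to a component refer to the crystal $B$.

\begin{proposition}\label{Prop/rule}
Let $Y\in B$ have rank $\hatr$ and let $i\in Q_0$. Then $f_iY$ is stable if and only if $Y$ is stable and $\varphi_i(Y)>0$.
\end{proposition}

\begin{proof}
Stability is an open condition. So $Y$ is stable if and only if some $N\in Y^{(i)}$ is. By Lemma~\ref{Lem/lowering}, $f_iY$ is stable if and only if some $N[v]$ is, with $N\in Y^{(i)}$ and $v\in\Ker N_{i,\inn}$.

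We claim that $M=N[v]$ is stable if and only if $N$ is stable and $M_{i,\out}$ is injective. Both conditions are necessary, as $N$ and $\sub_i(M)$ are subrepresentations of $M$. Assume that they hold, and let $U\subset M$ be a subrepresentation with $U_\infty=0$. Then $U\cap N=0$, so $U$ embeds in $E_i$. Hence $U\subset\sub_i(M)=0$, which proves the claim.

Now let $N\in Y^{(i)}$ be stable. Then $\sub_i(N)=0$, so $N_{i,\out}$ embeds $N_i$ into $\Ker N_{i,\inn}$. By Lemma~\ref{Lem/Hecke} and \eqref{Eq/phi}, this kernel is free of rank $r_i+\varphi_i(Y)$. The image of $N_i$ therefore has a free complement of rank $\varphi_i(Y)$. So we can choose $v$ with $(N_{i,\out},v)$ injective if and only if $\varphi_i(Y)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm/B}]
Let $\pi\colon B\to B(\hatC;\varpi_\infty)\sqcup\{0\}$ be the map of \ref{K2}. Let $Z_0:=f_\infty b_+$ be the component consisting of the single point $E_\infty$. It is stable, and $\pi(Z_0)=u$.

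First, every stable component $Z$ equals $f_wZ_0$ for a word $w$ in $Q_0$. To see this, write $Z=f_iY$ with $i\in I$, using \ref{K1}. If $i\in Q_0$, then $Y$ is stable by Proposition~\ref{Prop/rule}, and we conclude by induction on the rank. If $i=\infty$, then by Lemma~\ref{Lem/lowering} some $N[v]$ with $N\in Y$ is stable. Since $N_\infty=0$, this forces $N=0$, so $Z=Z_0$.

Next, let $Y\in B$ and $i\in Q_0$. As $\langle h_i,\varpi_\infty\rangle=0$, \ref{K2} gives $\varphi_i(\pi(Y))=\varphi_i(Y)$ whenever $\pi(Y)\neq0$. Since $\pi(f_iY)=f_i\pi(Y)$, it follows from \ref{K1} that
\[
\pi(f_iY)\neq0\iff\pi(Y)\neq0\ \text{ and }\ \varphi_i(Y)>0 .
\]
This is the rule of Proposition~\ref{Prop/rule}. By induction on the length of a word $w$ in $Q_0$, we obtain
\begin{equation}\label{Eq/main}
f_wZ_0\text{ is stable}\iff\pi(f_wZ_0)=f_wu\neq0 .
\end{equation}

Therefore $\pi$ maps $B_\bff^\st$ onto the set of non-zero elements $f_wu$, which is $B(C;\lambda)$ by Lemma~\ref{Lem/Levi}. By \ref{K2} and \eqref{Eq/relabel}, this map is injective and preserves weights and the $\varepsilon_i$. It commutes with the lowering operators of $B_\bff^\st$: we have $\pi(f_iZ)=f_i\pi(Z)$, and by \eqref{Eq/main} this is $0$ precisely when $f_iZ$ is not stable. Hence $\pi\colon B_\bff^\st\to B(C;\lambda)$ is an isomorphism of crystals.
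\end{proof}

\begin{thebibliography}{DHSM23}
\footnotesize

\bibitem[BKM93]{BKM93}
G.~Benkart, S.-J.~Kang and K.~C.~Misra, \emph{Graded Lie algebras of Kac--Moody type}, Adv. Math. \textbf{97} (1993), 154--190.

\bibitem[CB01]{CB01}
W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. \textbf{126} (2001), 257--293.

\bibitem[DHSM23]{DHSM23}
B.~Davison, L.~Hennecart and S.~Schlegel Mejia, \emph{BPS algebras and generalised Kac--Moody algebras from 2-Calabi--Yau categories}, arXiv:2303.12592.

\bibitem[ER09]{ER09}
J.~Engel and M.~Reineke, \emph{Smooth models of quiver moduli}, Math. Z. \textbf{262} (2009), 817--848.

\bibitem[Fed10]{Fed10}
S.~Fedotov, \emph{Framed moduli and Grassmannians of submodules}, arXiv:1010.4761.

\bibitem[Fed12]{Fed12}
S.~Fedotov, \emph{Framed moduli spaces and tuples of operators}, arXiv:1203.3174.

\bibitem[GLS17]{GLS17}
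C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices I: Foundations}, Invent. Math. \textbf{209} (2017), 61--158.

\bibitem[GLS18]{GLS18}
C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices IV: Crystal graphs and semicanonical functions}, Selecta Math. (N.S.) \textbf{24} (2018), 3283--3348.

\bibitem[HJV26]{HJV26}
V.~Hoskins, J.~Jackson and T.~Vernet, \emph{Nilpotent quiver varieties with multiplicities and symmetrisable crystals}, arXiv:2607.17301.

\bibitem[Kas91]{Kas91}
M.~Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem[Kas95]{Kas95}
M.~Kashiwara, \emph{On crystal bases}, in: Representations of groups (Banff, 1994), CMS Conf. Proc. \textbf{16}, Amer. Math. Soc., 1995, 155--197.

\bibitem[KS97]{KS97}
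M.~Kashiwara and Y.~Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. \textbf{89} (1997), 9--36.

\bibitem[Nak94]{Nak94}
H.~Nakajima, \emph{Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras}, Duke Math. J. \textbf{76} (1994), 365--416.

\bibitem[Nak98]{Nak98}
H.~Nakajima, \emph{Quiver varieties and Kac--Moody algebras}, Duke Math. J. \textbf{91} (1998), 515--560.

\bibitem[Rei08]{Rei08}
M.~Reineke, \emph{Framed quiver moduli, cohomology, and quantum groups}, J. Algebra \textbf{320} (2008), 94--115.

\bibitem[Sai02]{Sai02}
Y.~Saito, \emph{Crystal bases and quiver varieties}, Math. Ann. \textbf{324} (2002), 675--688.

\end{thebibliography}

\end{document}
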